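\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{titlesec}
\titleformat{\section}{}{\Large\thesection}{.6em}{\centering\Large\bfseries\scshape}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Be}{\mathrm{B}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{\bf The interior Bernoulli problem for the fractional Laplacian:\\
exact number of solutions in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}{\it
We classify the solutions of the interior Bernoulli problem for $\Ds$ in a ball of $\R^N$,
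for every $N\geq1$ and every $s\in(0,1)$. There is a constant $\lambda_*>0$ such that the
number of solutions with smooth free boundary is zero, one or two, according as the
Bernoulli parameter is below, at or above $\lambda_*$. For $N=1$ this proves a conjecture
of Kulczycki and Wszo\l a. We also determine which solutions minimize the energy.

The main step is to write the capacitary potential of a spherical ring as a superposition
of $s$-harmonic functions which blow up on spheres. Its fractional normal derivative
turns out to be a sum of powers of the inner radius with positive coefficients.}

\section*{Introduction}

\paragraph*{The Bernoulli problem.}
Let $D\subset\R^N$ be a bounded domain and $\lambda>0$. The interior Bernoulli problem asks
for a compact set $K\subset D$ whose capacitary potential relative to $D$ has gradient of
length $\lambda$ on $\partial K$. Solutions need not exist and need not be unique: see
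Flucher and Rumpf \cite{FR} and, for convex $D$, Henrot and Shahgholian \cite{HS} and
Cardaliaguet and Tahraoui \cite{CT}. The model case is the unit ball. For $N\geq3$, the
concentric ball of radius $r$ is a solution exactly when
\begin{equation}\label{classical}
\lambda\ =\ \frac{N-2}{r-r^{N-1}},
\end{equation}
and this equation has zero, one or two roots.

\paragraph*{The fractional problem.}
For $s\in(0,1)$ let
\[
\Ds u(x)\ =\ C_{N,s}\;p.v.\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\;dy
\]
be the operator with symbol $|\xi|^{2s}$. Its capacitary potentials leave the value $1$
like $\dist(\cdot,K)^s$, and the Bernoulli condition prescribes the coefficient of this
power. The condition was introduced by Caffarelli, Roquejoffre and Sire \cite{CRS}.
Jarohs, Kulczycki and Salani \cite{JKS} studied the exterior and interior problems for
$s=1/2$.

Kulczycki and Wszo\l a \cite{KW} considered the interior problem on an interval, for all
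$s$. They found a threshold for $\lambda$ below which there is no solution, at which there
is at least one, and above which there are at least two. They conjectured that these
numbers are exact. For $s=1/2$ they also showed that some solutions are not minimizers of
the associated functional. We prove the exact count, and we describe which solutions are
minimizers, for balls of any dimension and for all $s$.

\paragraph*{The method.}
Except when $N=1$ and $s=1/2$, we have no closed formula to replace \eqref{classical}.
The maximum principle and scaling show that $r^s\lambda$ increases with $r$, but this does
not bound the number of radii with a given $\lambda$. We prove that $\log\lambda$ is a
strictly convex function of $\log r$.

The building block is the large $s$-harmonic function $(1-|x|^2)_+^{s-1}$, see
Abatangelo \cite{A} and Bogdan et al.\ \cite{BBKRSV}. Averaging its dilations and
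inversions, we extend a power of $|x|$ from one side of a sphere to an $s$-harmonic
function on the other side. The extension is a convex combination of powers, so positivity
of the coefficients survives when we reflect back and forth between two spheres.
Successive reflections go back to Kelvin, and averages of Abel type are classical in mixed
boundary value problems, see Copson \cite{C} and Love \cite{Lo}. The reduction to
concentric balls adapts the moving plane arguments of Fall and Jarohs \cite{FJ} and of
Soave and Valdinoci \cite{SV}.

\section{overview and main results}

Let $B=B_1$ be the open unit ball of $\R^N$, $N\geq1$. Other balls are reduced to this one
by translation and scaling.

\begin{defi}[solution]\label{def}
Let $\lambda>0$. Let $K\subset B$ be the closure of a nonempty open set with $C^\infty$
boundary and outer unit normal $\nu$, and let $u\in C(\R^N)$. The pair $(K,u)$ is a
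solution if
\begin{equation}\label{prob}
\left\lbrace\begin{aligned}
\Ds u &= 0 & & \hbox{in }B\setminus K,\\
u &= 1 & & \hbox{in }K,\\
u &= 0 & & \hbox{in }\R^N\setminus B,\\
\lim_{t\downarrow0}\frac{1-u(x+t\nu(x))}{t^s} &= \lambda & & \hbox{for all }x\in\partial K.
\end{aligned}\right.
\end{equation}
\end{defi}

Neither $K$ nor its complement is assumed to be connected. When $N=1$, the admissible sets
are all finite unions of nondegenerate closed intervals in $B$.

\begin{theo}[exact number of solutions]\label{main}
Let $N\geq1$ and $s\in(0,1)$. There exists $\lambda_*=\lambda_*(N,s)>0$ such that
problem \eqref{prob} has
\begin{description}
\item[\it i)] no solution if $\lambda<\lambda_*$,
\item[\it ii)] exactly one solution if $\lambda=\lambda_*$, with $K=\overline B_{r_*}$,
\item[\it iii)] exactly two solutions if $\lambda>\lambda_*$, with
$K=\overline B_{r_\pm(\lambda)}$ and $r_-(\lambda)<r_*<r_+(\lambda)$.
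\end{description}
As $\lambda$ increases from $\lambda_*$ to $+\infty$, the radius $r_-$ decreases
continuously from $r_*$ to $0$ and $r_+$ increases continuously from $r_*$ to $1$.
\end{theo}

For $r\in(0,1)$, let $u_r$ be the continuous function satisfying the first three lines of
\eqref{prob} with $K=\overline B_r$, and set
\[
\Lambda(r)\ =\ \lim_{|x|\downarrow r}\frac{1-u_r(x)}{(|x|-r)^s}.
\]
The count in Theorem \ref{main} rests on the next statement.

\begin{theo}[logarithmic convexity]\label{convex}
The function $\log\Lambda$ is strictly convex in the variable $\log r$, and
$\Lambda(r)\to+\infty$ both as $r\downarrow0$ and as $r\uparrow1$. If $N\neq2s$, there are
$c_i>0$ and $a_i\geq0$, depending only on $N$ and $s$, such that
\begin{equation}\label{series}
\Lambda(r)\ =\ r^{-s}\sum_{i=0}^\infty c_i\,r^{a_i},\qquad 0<r<1.
\end{equation}
\end{theo}

Finally, for $v\in H^s(\R^N)$ vanishing outside $B$, put
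\[
\En(v)=\int_{\R^N}\big|(-\Delta)^{s/2}v\big|^2,\qquad
J_\lambda(v)=\En(v)-\Gamma(1+s)^2\lambda^2\,\big|\{v\geq1\}\big|.
\]
Up to an additive constant, $J_\lambda$ is the usual one-phase functional for \eqref{prob}.

\begin{theo}[minimizers]\label{var}
There exists $\lambda_{**}>\lambda_*$ such that a solution of \eqref{prob} minimizes
$J_\lambda$ if and only if $\lambda\geq\lambda_{**}$ and $K=\overline B_{r_+(\lambda)}$.
For every $\lambda>\lambda_*$, the function $u_{r_+(\lambda)}$ minimizes $J_\lambda$ under
the constraint $|\{v\geq1\}|\geq|B_{r_-(\lambda)}|$.
\end{theo}

Section \ref{prel} lists the known facts that we use, and Section \ref{ext} constructs the
extensions of powers. Sections \ref{rad}, \ref{sym} and \ref{min} contain the proofs of
Theorems \ref{convex}, \ref{main} and \ref{var} respectively.

\subsection*{Notations}
\begin{itemize}
\item Radial functions are often written as functions of $z=|x|^2$.
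\item $\gamma=N/2-s$. Thus $\gamma>-1/2$, and $\gamma\leq0$ only when $N=1$ and $s\geq1/2$.
\item $y_+^{s-1}$ means $y^{s-1}$ if $y>0$, and $0$ otherwise.
\item $L^1_s$ is the space with norm $\|v\|=\int_{\R^N}|v(x)|\,(1+|x|)^{-N-2s}\,dx$.
\item $\Be(a,s)=\Gamma(a)\Gamma(s)/\Gamma(a+s)$ is the Beta function.
\end{itemize}

\section{preliminaries}\label{prel}

A function $v\in L^1_s$ is \emph{$s$-harmonic} in an open set $U$ if $\Ds v=0$ in $U$ in the
sense of distributions. This property passes to limits in $L^1_s$. Such a function is
smooth in $U$ and solves the equation pointwise there. We use the following known facts.

\begin{description}
\item[\it a)] If $v$ is continuous and bounded in $\R^N$ and $s$-harmonic in $B_\rho(a)$, then
$v(x)=\int_{|y-a|>\rho}P(x,y)v(y)\,dy$ for $x\in B_\rho(a)$, where
\begin{equation}\label{poisson}
P(x,y)\ =\ c(N,s)\,\frac{(\rho^2-|x-a|^2)^s}{(|y-a|^2-\rho^2)^s\,|x-y|^N}
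\end{equation}
is the Poisson kernel of M. Riesz \cite{BBKRSV,La}.
\item[\it b)] The function $(1-|x|^2)_+^{s-1}$ is $s$-harmonic in $B$ \cite{A,BBKRSV}.
\item[\it c)] If $v$ is $s$-harmonic in $U$, then its Kelvin transform
$|x|^{2s-N}v(x/|x|^2)$ is $s$-harmonic in the image of $U\setminus\{0\}$ under the inversion
\cite{BZ}. By a change of variables, this transform is an isometry of $L^1_s$.
For radial functions it reads $v(z)\mapsto z^{-\gamma}v(1/z)$.
\item[\it d)] Let $U$ be a bounded open set with $C^\infty$ boundary. If $v\in H^s(\R^N)$
vanishes outside $U$ and $\Ds v\in L^\infty(U)$, then $v\in C^s(\R^N)$ \cite{RS}.
If $v$ is bounded and, in a neighbourhood of $p\in\partial U$, is $s$-harmonic in $U$ and
vanishes outside $U$, then $v/\dist(\cdot,\partial U)^s$ is $C^\infty$ up to $\partial U$
near $p$ \cite{AR,G}.
\end{description}

Evaluating $\Ds$ at an extremum point gives the strong maximum principle. Hence the first
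three lines of \eqref{prob} have at most one continuous solution, and it satisfies $0<u<1$
in $B\setminus K$.

For $0\leq\sigma<1$ we have
\[
(1-\sigma)^{s-1}=\sum_{j\geq0}b_j\sigma^j,\qquad
b_0=1,\qquad b_j=\frac{(1-s)(2-s)\cdots(j-s)}{j!}>0 .
\]
Multiplying by $\sigma^{a-1}$ and integrating, we get
\begin{equation}\label{beta}
\sum_{j\geq0}\frac{b_j}{a+j}\ =\ \Be(a,s)
\end{equation}
for $a>0$. Since $b_j=O(j^{-s})$, this extends to $a\in(-1,0)$ by analytic continuation.

\begin{lem}\label{kernels}
For $t\in[0,1]$, the function $H_t(z)=z^{-\gamma}(1-t/z)_+^{s-1}$ is $s$-harmonic in
$\{z>t\}$, and $\|H_t-H_0\|\leq Ct^s$.
\end{lem}

\begin{proof}
The function $H_t$ is the Kelvin transform of $(1-t|x|^2)_+^{s-1}$, so the first claim follows
from {\it b)} and {\it c)}. For the second one we estimate the norm of
$(1-t|x|^2)_+^{s-1}-1$. In $\{t|x|^2\leq1/2\}$ this function is bounded by $Ct|x|^2$, and
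\[
t\int_{\{t|x|^2\leq1/2\}}|x|^{2-N-2s}\;dx\ =\ Ct^s.
\]
With $y=\sqrt t\,x$, the remaining region contributes at most
\[
t^s\int_{\{|y|^2>1/2\}}\big(1+(1-|y|^2)_+^{s-1}\big)\,|y|^{-N-2s}\;dy\ =\ Ct^s.\qedhere
\]
\end{proof}

\section{$s$-harmonic extensions of powers}\label{ext}

In this section $\gamma\neq0$. Define two sequences of nonnegative exponents by
\[
p_0=\max\{0,-\gamma\},\qquad p_k=k\quad(k\geq1),\qquad q_k=p_k+\gamma\quad(k\geq0).
\]
They satisfy
\begin{equation}\label{expo}
\begin{aligned}
&p_0=0\ \hbox{ and }\ q_k\geq|\gamma|\ \hbox{ for all }k, & &\hbox{if }\gamma>0,\\
&q_0=0\ \hbox{ and }\ p_k\geq|\gamma|\ \hbox{ for all }k, & &\hbox{if }\gamma<0.
\end{aligned}
\end{equation}

\begin{prop}\label{extension}
There are numbers $m_{kj}>0$, with $\sum_{j\geq0}m_{kj}=1$ for every $k\geq0$, such that the
continuous functions
\begin{equation}\label{Ek}
E_k(z)=\left\lbrace\begin{array}{ll}
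z^{p_k} & \hbox{if }z\leq1,\\[3pt]
\sum_{j\geq0}m_{kj}\,z^{-q_j} & \hbox{if }z\geq1
\end{array}\right.
\end{equation}
are $s$-harmonic in $\{z>1\}$. The differences $D_k(z)=z^{p_k}-E_k(z)$ satisfy
\begin{equation}\label{Dk}
0\leq D_k(z)\leq C(1+k)\,z^k(z-1)^s\quad\hbox{for }1\leq z\leq2,\qquad
\lim_{z\downarrow1}\frac{D_k(z)}{(z-1)^s}=\tau_k,
\end{equation}
where $C=C(N,s)$ and $\inf_k\tau_k>0$.
\end{prop}

\begin{proof}
{\it Step 1: averages of the functions $H_t$.}
Let $k\geq0$ be an integer with $k+\gamma>0$. By Lemma \ref{kernels}, the integral
\[
W_k\ =\ \frac1{\Be(k+\gamma,s)}\int_0^1t^{k+\gamma-1}H_t\;dt
\]
converges in $L^1_s$ and defines a function which is $s$-harmonic in $\{z>1\}$.
The substitution $t=z\sigma$ gives
\[
W_k(z)\ =\ \frac{z^k}{\Be(k+\gamma,s)}\int_0^{\min\{1,1/z\}}\sigma^{k+\gamma-1}(1-\sigma)^{s-1}\;d\sigma .
\]
Thus $W_k(z)=z^k$ for $z\leq1$, while for $z\geq1$
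\begin{equation}\label{Wk}
W_k(z)=\sum_{j\geq0}w_{kj}\,z^{-\gamma-j},\qquad
w_{kj}=\frac{b_j}{(k+\gamma+j)\,\Be(k+\gamma,s)}>0 .
\end{equation}
By \eqref{beta}, $\sum_jw_{kj}=1$. For $z\geq1$ we also have
\begin{equation}\label{defect}
z^k-W_k(z)\ =\ \frac{z^k}{\Be(k+\gamma,s)}\int_{1/z}^1\sigma^{k+\gamma-1}(1-\sigma)^{s-1}\;d\sigma .
\end{equation}
The sequence $1/\Be(k+\gamma,s)$ is increasing and is $O(k^s)$. Hence \eqref{defect} obeys
the bound in \eqref{Dk}, and its quotient by $(z-1)^s$ tends to $1/(s\,\Be(k+\gamma,s))$ as
$z\downarrow1$.

If $\gamma>0$, the proof is complete with $E_k=W_k$ and $m_{kj}=w_{kj}$.
From now on let $\gamma<0$.

\smallskip
{\it Step 2: the case $k=0$.} Put
\[
m_{00}=\gamma\,\Be(\gamma,s)=\frac{\Gamma(1+\gamma)\Gamma(s)}{\Gamma(N/2)},\qquad
m_{0j}=\frac{|\gamma|\,b_j}{\gamma+j}\quad(j\geq1).
\]
These numbers are positive, and their sum is $1$ by \eqref{beta} with $a=\gamma$. Define
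\[
E_0\ =\ m_{00}+|\gamma|\int_0^1t^{\gamma-1}(H_t-H_0)\;dt .
\]
Since $\gamma+s>0$, Lemma \ref{kernels} shows that the integral converges in $L^1_s$ and that
$E_0$ is $s$-harmonic in $\{z>1\}$. For $z\geq1$, termwise integration gives
$E_0=\sum_jm_{0j}z^{-q_j}$. For $z<1$ we split the integral at $t=z$ and find
\[
E_0(z)=m_{00}+|\gamma|\int_0^1\sigma^{\gamma-1}\big((1-\sigma)^{s-1}-1\big)\,d\sigma
-|\gamma|\,z^{-\gamma}\int_z^1t^{\gamma-1}\,dt
=1+(z^{-\gamma}-1)=z^{p_0}.
\]
This is \eqref{Ek}. For $z\geq1$, another termwise integration gives
\[
|\gamma|\int_{1/z}^1\sigma^{\gamma-1}(1-\sigma)^{s-1}\,d\sigma
\ =\ z^{-\gamma}-1+\sum_{j\geq1}m_{0j}\,(1-z^{-q_j})\ =\ D_0(z),
\]
so that \eqref{Dk} holds with $\tau_0=|\gamma|/s$.

\smallskip
{\it Step 3: the case $k\geq1$.}
The function $D_0=H_0-E_0$ vanishes in $\{z\leq1\}$ and is $s$-harmonic in $\{z>1\}$.
Set $E_k=W_k-w_{k0}D_0$. Then $E_k=z^k$ for $z\leq1$. For $z\geq1$, by \eqref{Wk},
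\[
E_k(z)\ =\ w_{k0}\,E_0(z)+\sum_{j\geq1}w_{kj}\,z^{-q_j},
\]
which is a convex combination of the powers $z^{-q_j}$ with positive weights.
Finally $D_k=(z^k-W_k)+w_{k0}D_0$ with $0<w_{k0}<1$, so \eqref{Dk} follows from the
first two steps.
\end{proof}

The Kelvin transform of $E_j$ is
\begin{equation}\label{Fj}
F_j(z)=\left\lbrace\begin{array}{ll}
\sum_{k\geq0}m_{jk}\,z^{p_k} & \hbox{if }z\leq1,\\[3pt]
z^{-q_j} & \hbox{if }z\geq1.
\end{array}\right.
\end{equation}
It is continuous, and it is $s$-harmonic in $\{0<z<1\}$. All the functions $E_k$ and $F_j$
take values in $[0,1]$.

\section{the radial problem: proof of theorem \ref{convex}}\label{rad}

Along the way we prove that
\begin{equation}\label{unif}
1-u_r(x)\ =\ \big(\Lambda(r)+o(1)\big)\,(|x|-r)^s\quad\hbox{as }|x|\downarrow r,
\quad\hbox{locally uniformly in }r\in(0,1).
\end{equation}
This will be needed in Section \ref{min}.

\subsection{The case $N\neq2s$}

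Let $R=r^2$. Put $\eps=1$ if $\gamma>0$ and $\eps=0$ if $\gamma<0$.

\paragraph{\it Step 1: a linear system with positive coefficients.}
We look for sequences $\alpha,\beta\in\ell^1$ such that
\begin{equation}\label{system}
\alpha_k=\eps\,\delta_{k0}+R^{p_k}\sum_{j\geq0}\beta_j\,m_{jk},\qquad
\beta_j=(1-\eps)\,\delta_{j0}+R^{q_j}\sum_{k\geq0}\alpha_k\,m_{kj}.
\end{equation}
Write this as $\alpha=\eps e_0+S\beta$ and $\beta=(1-\eps)e_0+T\alpha$, where
$e_0=(1,0,0,\ldots)$. The rows of $(m_{kj})$ have sum $1$, so $S$ and $T$ have norm at most
$1$ on $\ell^1$. By \eqref{expo}, one of them has norm at most $R^{|\gamma|}<1$. Therefore
\eqref{system} has a unique solution, with
\begin{equation}\label{neumann}
\alpha\ =\ \sum_{i\geq0}(ST)^i\big(\eps e_0+(1-\eps)Se_0\big).
\end{equation}
Every entry of $S$ and of $T$ is a positive constant times a nonnegative power of $R$.
Hence each $\alpha_k$ is a convergent sum of such terms, and in particular it is continuous
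in $R$. The norm of $\beta$ is locally bounded for $R\in(0,1)$, so \eqref{system} gives
\begin{equation}\label{decay}
0<\alpha_k\leq CR^k,\qquad\hbox{with $C$ locally bounded in $R\in(0,1)$.}
\end{equation}

\paragraph{\it Step 2: the potential.}
Define
\[
v(z)\ =\ \eps+\sum_{j\geq0}\beta_j\,F_j(z)-\sum_{k\geq0}\alpha_k\,E_k(z/R).
\]
Both series converge uniformly. Thus $v$ is continuous in $\R^N$ and $s$-harmonic in
$\{R<z<1\}$. Recall that $p_0=0$ if $\eps=1$, and that $q_0=0$ if $\eps=0$.
By \eqref{Fj} and the first equation in \eqref{system},
\[
\eps+\sum_{j\geq0}\beta_j\,F_j(z)\ =\ \sum_{k\geq0}\alpha_k\,(z/R)^{p_k}
\qquad\hbox{for }z\leq1,
\]
and therefore
\begin{equation}\label{vD}
v(z)\ =\ \sum_{k\geq0}\alpha_k\,D_k(z/R)\qquad\hbox{for }z\leq1 .
\end{equation}
In particular $v=0$ for $z\leq R$. For $z\geq1$, the second equation in \eqref{system} gives
\[
v(z)\ =\ \eps+\sum_{j\geq0}\Big(\beta_j-R^{q_j}\sum_{k\geq0}\alpha_km_{kj}\Big)z^{-q_j}
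\ =\ \eps+(1-\eps)z^{-q_0}\ =\ 1 .
\]
By uniqueness, $v=1-u_r$.

\paragraph{\it Step 3: the boundary behaviour.}
Let $R$ vary in a compact subset of $(0,1)$, and choose $\eta\in(0,1)$ and $\theta<1$ such that
$R(1+\eta)\leq\theta$ on this set. For $1<z/R\leq1+\eta$, estimates \eqref{Dk} and
\eqref{decay} give
\[
0\ \leq\ \frac{\alpha_k\,D_k(z/R)}{(z/R-1)^s}\ \leq\ C(1+k)\,\theta^k .
\]
So we may divide \eqref{vD} by $(z/R-1)^s$ and let $z\downarrow R$ term by term, uniformly in
$R$. Since $z/R-1=(|x|-r)(|x|+r)/r^2$, we obtain \eqref{unif} with
\begin{equation}\label{Lambda}
\Lambda(r)\ =\ \Big(\frac2r\Big)^s\,\sum_{k\geq0}\tau_k\,\alpha_k .
\end{equation}
Inserting \eqref{neumann}, in which all terms are nonnegative, we get \eqref{series}.

\paragraph{\it Step 4: conclusion.}
At $R=1$ the operators $S$ and $T$ preserve the sum of a nonnegative sequence. Hence the
$\ell^1$ norm of each term of \eqref{neumann} tends to $1$ as $R\uparrow1$, and
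$\sum_k\alpha_k\to+\infty$. Since $\inf_k\tau_k>0$, it follows that $\Lambda(r)\to+\infty$ as
$r\uparrow1$.

If $\gamma>0$, then $\alpha_0\geq1$ and $\Lambda(r)\geq c\,r^{-s}$. If $\gamma<0$, then
$\alpha_0\geq m_{00}R^{|\gamma|}=m_{00}\,r^{2s-1}$ and $\Lambda(r)\geq c\,r^{s-1}$. In both
cases $\Lambda(r)\to+\infty$ as $r\downarrow0$.

These two limits show that \eqref{series} contains at least two different exponents.
The Cauchy--Schwarz inequality then gives
\[
\Lambda(\sqrt{r_1r_2})^2\ <\ \Lambda(r_1)\,\Lambda(r_2)\qquad\hbox{for }r_1\neq r_2 .
\]
As $\Lambda$ is continuous, this is the required strict convexity.

\subsection{The case $N=1$, $s=1/2$}

Here we use the classical conformal map of the upper half-plane onto a rectangle,
\[
f(\zeta)=\int_0^\zeta\frac{dt}{\sqrt{(r^2-t^2)(1-t^2)}}.
\]
The height of the rectangle is
\[
\mathcal K(r)=\operatorname{Im}f(i\infty)=\int_0^\infty\frac{dy}{\sqrt{(r^2+y^2)(1+y^2)}}.
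\]
On the real axis, the bounded harmonic function $\operatorname{Im}f$ equals $0$ for
$|x|\leq r$ and $\mathcal K(r)$ for $|x|\geq1$. Its normal derivative vanishes for
$r<|x|<1$, because $\operatorname{Re}f$ is locally constant there. Since $(-\Delta)^{1/2}$ is
the Dirichlet-to-Neumann map of the half-plane, we have
$1-u_r=\operatorname{Im}f/\mathcal K(r)$ on $\R$. Explicitly,
\[
1-u_r(x)=\frac1{\mathcal K(r)}\int_r^{|x|}\frac{dt}{\sqrt{(t^2-r^2)(1-t^2)}}
\qquad\hbox{for }r<|x|<1 .
\]
This gives \eqref{unif} with
\[
\Lambda(r)\ =\ \frac{\sqrt2}{\mathcal K(r)\,\sqrt{r(1-r^2)}} .
\]
Put $r=e^\rho$ and $y=e^\sigma$. Then
\[
\mathcal K(e^\rho)=\int_\R e^\sigma\,(e^{2\rho}+e^{2\sigma})^{-1/2}\,(1+e^{2\sigma})^{-1/2}\;d\sigma,
\]
and the integrand is log-concave in $(\rho,\sigma)$. Marginals of log-concave functions are
log-concave by Pr\'ekopa's theorem \cite{P}, so $\log\mathcal K(e^\rho)$ is concave. The function
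$\log(1-e^{2\rho})$ is strictly concave, and so $\log\Lambda(e^\rho)$ is strictly convex.
The two limits follow from $\mathcal K(1)=\pi/2$ and from $\mathcal K(r)=O(\log(1/r))$ as
$r\downarrow0$. This completes the proof of Theorem \ref{convex}.\hfill$\square$

\section{radial symmetry: proof of theorem \ref{main}}\label{sym}

\begin{prop}\label{ball}
If $(K,u)$ is a solution of \eqref{prob}, then $K=\overline B_r$ for some $r\in(0,1)$.
\end{prop}

\begin{proof}
Fix a unit vector $e$, and denote by $x^t$ the reflection of $x$ in the hyperplane
$\{x\cdot e=t\}$. Say that $t$ is \emph{admissible} if
\[
x\in K,\quad x\cdot e>t\qquad\Longrightarrow\qquad x^t\in K .
\]
Let $t_0$ be the infimum of those $t\geq0$ such that all numbers larger than $t$ are
admissible. Since $K$ is closed, $t_0$ is admissible.

It suffices to show that $t_0=0$ for every $e$. Indeed, using $e$ and $-e$ we then see that
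$K$ is symmetric in every hyperplane through the origin. Moreover, if $0\neq x\in K$, the
choice $e=x/|x|$ and $0\leq t<|x|$ shows that $K$ contains the segment from $-x$ to $x$.

Assume by contradiction that $t_0>0$. A prime will denote the reflection in
$\{x\cdot e=t_0\}$. Put $\Pi=\{x\cdot e<t_0\}$, so that $K'\cap\Pi\subset K$ and
$B'\cap\Pi\subset B$.

\smallskip
{\it Step 1: the critical position.} We claim that there is a point $p$ such that
\[
\hbox{(I)}\quad p\in\Pi\cap\partial K\cap\partial K'
\qquad\hbox{or}\qquad
\hbox{(II)}\quad p\in\partial\Pi\cap\partial K\ \hbox{ and }\ \nu(p)\cdot e=0 .
\]
There are $t_i\uparrow t_0$ and $x_i\in K$ with $x_i\cdot e>t_i$ and $x_i^{t_i}\notin K$.
We may assume that $x_i\to x\in K$. Then $p=x'$ is not interior to $K$.

If $x\cdot e>t_0$, then $p\in K'\cap\Pi\subset K$, and $p$ is not interior to $K'$ either.
This is (I). If $x\cdot e=t_0$, then $p=x\in\partial K$. We cannot have $\nu(p)\cdot e>0$,
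for then $x_i^{t_i}\in K$ for large $i$. We cannot have $\nu(p)\cdot e<0$, for then
$p+he\in K$ and $p-he\notin K$ for small $h>0$, although $t_0$ is admissible. This is (II).

\smallskip
{\it Step 2: the function $w(x)=u(x)-u(x')$ is nonnegative in $\Pi$.}
It is $s$-harmonic in $U=(B'\cap\Pi)\setminus K$. At a point of $\Pi\setminus U$ we have
$u(x)=1$ or $u(x')=0$, so $w(x)\geq0$. A negative minimum of $w$ over $\overline\Pi$ would thus
be attained at some $x\in U$. Since $w(y')=-w(y)$, at this point we would have
\[
\frac{\Ds w(x)}{C_{N,s}}
=p.v.\int_\Pi\big(w(x)-w(y)\big)\Big(\frac1{|x-y|^{N+2s}}-\frac1{|x-y'|^{N+2s}}\Big)dy
+\int_\Pi\frac{2w(x)}{|x-y'|^{N+2s}}\,dy\ <\ 0,
\]
which is impossible.

Since $t_0>0$, the set $B\setminus\overline{B'}\subset\Pi$ contains a closed ball $A$ of positive
radius, and $w=u>0$ on $A$. Note that $p\notin A$, because $p\in K'\subset B'$.

\smallskip
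{\it Step 3: case {\rm(I)} is impossible.}
Near $p$ we have $K'\subset K$, so the two sets have the same outer normal $\nu$ at $p$.
The Bernoulli condition at $p$ and at $p'$ gives
\begin{equation}\label{small1}
w(p+t\nu)=o(t^s)\qquad\hbox{as }t\downarrow0 .
\end{equation}
Let $a=p+\rho\nu$. For small $\rho$, the ball $Q=B_\rho(a)$ is contained in $U$. For $x\in Q$
the Poisson formula reads
\[
w(x)\ =\ \int_{\Pi\setminus Q}\big(P(x,y)-P(x,y')\big)\,w(y)\;dy\ -\ \int_QP(x,y')\,w(y)\;dy .
\]
By \eqref{poisson} the first integrand is nonnegative, since $y$ is closer than $y'$ to both
$x$ and $a$. The contribution of $A$ is at least $c\,(\rho^2-|x-a|^2)^s$, with $c>0$
independent of small $\rho$. The last integral is at most $C\rho^N(\rho^2-|x-a|^2)^s$,
because the distance between $Q$ and $Q'$ is bounded below. Fixing $\rho$ small, we get
$w(p+t\nu)\geq c\,t^s$ for small $t$, against \eqref{small1}.

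\smallskip
{\it Step 4: case {\rm(II)} is impossible.}
Let $\nu=\nu(p)$. The ball $Q=B_\rho(a)$, with $a=p+\rho\nu$, now satisfies $Q'=Q$. Fix $\rho$ so
small that $Q\subset B\setminus K$. Then $w$ is $s$-harmonic in $Q$. For $x\in Q\cap\Pi$ and
$y\in\Pi$ we have
\[
|y'-a|=|y-a|,\qquad |x-y'|^2-|x-y|^2=4\dist(x,\partial\Pi)\dist(y,\partial\Pi).
\]
Keeping only the contribution of $A$, we deduce that for $x\in Q\cap\Pi$ close to $p$
\[
w(x)=\int_{\Pi\setminus Q}\big(P(x,y)-P(x,y')\big)\,w(y)\;dy
\ \geq\ c\,\dist(x,\partial\Pi)\,(\rho^2-|x-a|^2)^s .
\]
At the points $x_t=p+t(\nu-e)$ this gives $w(x_t)\geq c\,t^{1+s}$ for small $t>0$.

On the other hand, let $\delta=\dist(\cdot,K)$. By {\it d)}, near $p$ and outside $K$ we can
write $1-u=\delta^s\psi$, with $\delta$ and $\psi$ smooth up to $\partial K$. Since
$\psi=\lambda$ on $\partial K$ and $e$ is tangent at $p$, we have $\partial_e\psi(p)=0$.
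Also $\nabla\delta(p)=\nu$ and $D^2\delta(p)\,\nu=0$. As $x_t'=p+t(\nu+e)$, Taylor's formula
yields
\[
\delta(x_t)=t+O(t^2),\qquad\delta(x_t')-\delta(x_t)=o(t^2),\qquad\psi(x_t')-\psi(x_t)=o(t).
\]
Hence $w(x_t)=(\delta^s\psi)(x_t')-(\delta^s\psi)(x_t)=o(t^{1+s})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ball}, the solutions are exactly the pairs $(\overline B_r,u_r)$ with
$\Lambda(r)=\lambda$. By Theorem \ref{convex}, the positive continuous function $\Lambda$
has a unique minimum point $r_*$. It decreases strictly from $+\infty$ on $(0,r_*]$ and
increases strictly to $+\infty$ on $[r_*,1)$. All the claims follow, with
$\lambda_*=\Lambda(r_*)$.
\end{proof}

\section{minimizers: proof of theorem \ref{var}}\label{min}

Consider the minimizer of $\En$ among the functions which vanish outside $B$ and are at least
$1$ in $B_r$. By truncation it equals $1$ in $B_r$, and it is $s$-harmonic in the ring.
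Subtracting a smooth cut-off function and applying {\it d)}, we see that it belongs to
$C^s(\R^N)$. So it coincides with $u_r$. Set $\mathcal C(r)=\En(u_r)$.

The next lemma is a radial instance of the fractional Hadamard formula, compare
Djitte, Fall and Weth \cite{DFW}. We include a direct proof.

\begin{lem}\label{hadamard}
For $0<r<1$ we have $\mathcal C'(r)=\Gamma(1+s)^2\,\Lambda(r)^2\,|\partial B_r|$,
where $|\partial B_r|=2$ if $N=1$.
\end{lem}

\begin{proof}
Let $r_1<r_2$ and $g=u_{r_2}-u_{r_1}$. Since $g$ vanishes in $B_{r_1}$ and outside $B$, it is
orthogonal to $u_{r_1}$ for the bilinear form associated with $\En$. Hence
\begin{equation}\label{diff}
\mathcal C(r_2)-\mathcal C(r_1)=\En(u_{r_2},g)=\int_{\R^N}g\,\Ds u_{r_2}
=\int_{B_{r_2}\setminus B_{r_1}}(1-u_{r_1})\,\Ds u_{r_2}.
\end{equation}
To justify the second equality, remove the region $|x-y|<\eta$ from the kernel and let
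$\eta\downarrow0$. By the $C^s$ bound and interior estimates, the truncated operators applied
to $u_{r_2}$ are bounded by $C\dist(\cdot,\partial B_{r_2}\cup\partial B)^{-s}$ uniformly in
$\eta$, so dominated convergence applies.

Let now $r_1,r_2\to r$, and let $|x|=r_2-d$ with $0<d<r_2-r_1$. We have
\[
\Ds u_{r_2}(x)=C_{N,s}\int_{\{|y|>r_2\}}\frac{1-u_{r_2}(y)}{|x-y|^{N+2s}}\;dy .
\]
Substitute $y=x+d\,\xi$. By \eqref{unif}, the function $d^{-s}(1-u_{r_2}(y))$ is bounded by
$C|\xi|^s$ and vanishes for $|\xi|<1$. After a rotation it tends to
$\Lambda(r)(\xi_N-1)_+^s$. Integrating first in the other $N-1$ variables, we find
\[
d^s\,\Ds u_{r_2}(x)\ \longrightarrow\ \Lambda(r)\,C_{1,s}\int_1^\infty\frac{(t-1)^s}{t^{1+2s}}\;dt
\ =\ \Lambda(r)\,\frac{\Gamma(1+s)}{\Gamma(1-s)},
\]
because $C_{1,s}=\Gamma(1+2s)\sin(\pi s)/\pi$. With $h=r_2-r_1$, \eqref{unif} also gives
$1-u_{r_1}(x)=(\Lambda(r)+o(1))(h-d)^s$. Both limits are uniform in $d$. Since
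\[
\int_0^h(h-d)^s\,d^{-s}\;\mathrm{d}d\ =\ h\,\Gamma(1+s)\Gamma(1-s),
\]
the claim follows from \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
Put $j_\lambda(r)=J_\lambda(u_r)=\mathcal C(r)-\Gamma(1+s)^2\lambda^2|B_r|$. Then
$j_\lambda(0^+)\geq0$ and, by Lemma \ref{hadamard},
\[
j_\lambda'(r)\ =\ \Gamma(1+s)^2\,|\partial B_r|\,\big(\Lambda(r)^2-\lambda^2\big).
\]
For $\lambda=\lambda_*$ the function $j_\lambda$ is strictly increasing, hence positive.
For $\lambda>\lambda_*$ it is strictly increasing on $(0,r_-)$, strictly decreasing on
$(r_-,r_+)$ and strictly increasing on $(r_+,1)$. In particular $j_\lambda(r_-)>0$.
Since $J_\lambda(0)=0$, neither $u_{r_*}$ for $\lambda=\lambda_*$ nor $u_{r_-}$ for
$\lambda>\lambda_*$ is a minimizer.

Let $v$ be any competitor, and define $r\in[0,1]$ by $|B_r|=|\{v\geq1\}|$. Replacing $v$ with
the symmetric decreasing rearrangement of $|v|$ does not increase $\En$ \cite{AL}. Hence
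$\En(v)\geq\mathcal C(\rho)$ for all $\rho\in(0,r)$. It follows that
\[
J_\lambda(v)\geq0\ \hbox{ if }r=0,\qquad
J_\lambda(v)\geq j_\lambda(r)\ \hbox{ if }0<r<1,\qquad
J_\lambda(v)\geq j_\lambda(1^-)\ \hbox{ if }r=1 .
\]
This proves the last assertion of the theorem. It also shows that, for $\lambda>\lambda_*$,
\[
\min J_\lambda=\min\{0,\mu(\lambda)\},\qquad
\mu(\lambda):=j_\lambda(r_+(\lambda))=\min_{r_*\leq r<1}j_\lambda(r).
\]
The function $\mu$ is continuous and strictly decreasing. It has the positive limit
$j_{\lambda_*}(r_*)$ as $\lambda\downarrow\lambda_*$, and it tends to $-\infty$ as
$\lambda\to+\infty$. So it has a unique zero $\lambda_{**}>\lambda_*$, and $u_{r_+}$ is a
minimizer exactly when $\lambda\geq\lambda_{**}$.
\end{proof}

\section{final remarks}

\paragraph*{The classical formula.}
Setting formally $s=1$ gives $b_j=0$ for $j\geq1$. For $N\geq3$, system \eqref{system} then
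reduces to $\alpha_0=1+r^{N-2}\alpha_0$, with $\tau_0=(N-2)/2$, and \eqref{Lambda} becomes
\eqref{classical}. In this sense \eqref{series} replaces the geometric series of the local
problem.

\paragraph*{What is not covered.}
For $N\geq2$, the smoothness of $\partial K$ in Definition \ref{def} is used in Steps 3 and 4
of Proposition \ref{ball}. We have not treated free boundaries which are only of class $C^1$.
Our argument is also specific to balls: it does not count the solutions in other convex
domains, nor does it decide whether they are convex.

\end{document}
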